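\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{conj}{Period Two Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{definition}[prop]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}
\title[Failure of universality for asymmetric period doubling]{Failure of Feigenbaum universality for period doubling with an asymmetric quadratic critical point}
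\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study period doubling for unimodal maps which are quadratic on both sides of the critical point, but whose one-sided second derivatives there have a ratio $\mu\ne1$. Since the work of Arneodo, Coullet and Tresser in 1979, such maps have been expected to obey universal scaling laws which depend only on $\mu$ and are governed by a period two orbit of the doubling operator. Mestel and Osbaldestin proved that such an orbit exists for every $\mu$.

We show that this picture is false. For all $\mu$ in an explicit unbounded sequence of intervals, the doubling operator has periodic orbits of period larger than two, and there is no bound on their number. For these $\mu$ the scaling ratios of a Feigenbaum map need not converge, and two Feigenbaum maps with the same $\mu$ need not be differentiably conjugate on their attractors. The examples are analytic away from the critical point and have negative Schwarzian derivative.
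\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Feigenbaum \cite{Fe} and Coullet and Tresser \cite{CT} observed that, at the accumulation of period doubling, the small scale geometry of a unimodal map depends only on the type of its critical point. For analytic maps with a quadratic critical point this is a theorem. The doubling operator has a hyperbolic fixed point, which attracts every infinitely renormalizable map, see Lanford \cite{La}, Sullivan \cite{Su}, McMullen \cite{McM} and Lyubich \cite{Ly}. For a symmetric critical point of real order larger than one, fixed points were constructed by Epstein \cite{Ep} and Martens \cite{Ma}. Gorbovickis and Yampolsky \cite{GY} proved universality for orders close to an even integer.

Perhaps the simplest critical point not covered by these results is the one in the family
$$x\mapsto\left\{\begin{array}{ll}1-cx^2&\mbox{ if }x\ge0,\\ 1-c\mu x^2&\mbox{ if }x\le0.\end{array}\right.$$
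Renormalization reverses orientation and so replaces $\mu$ by $1/\mu$. One therefore looks for an orbit of period two rather than a fixed point. Arneodo, Coullet and Tresser \cite{ACT} found this periodic behaviour, see also Jensen and Ma \cite{JM}. Mestel and Osbaldestin \cite{MO1} developed the corresponding theory, in which each $\mu$ labels one universality class. In \cite{MO2} they proved that a period two orbit exists for every $\mu$, and with Tsygvintsev \cite{MOT} they gave bounds for its expanding eigenvalue. These papers leave open whether this orbit attracts all infinitely renormalizable maps with the given $\mu$.

The purpose of this paper is to show that it need not. We construct periodic orbits of the doubling operator of arbitrarily large period. Along each of them the combinatorics is always period doubling, and the asymmetry simply alternates between $\mu$ and $1/\mu$.

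Universality is known to break down in some other settings. Chandramouli, Martens, de Melo and Tresser \cite{CMMT} showed that the doubling operator is chaotic on $C^{1+\mathrm{Lip}}$ maps. Their construction uses the freedom which low smoothness allows in the gaps of the attractor, whereas our maps are analytic except at one point. Martens and Winckler \cite{MW} found instability of renormalization inside a topological class for Lorenz maps. Kozlovski and van Strien \cite{KvS} obtained non-universal scaling laws for period doubling when the two sides of the critical point have different orders. Here both orders are equal to two.

The reason for the failure is that, when $\mu$ is large, renormalization has a long memory. The shape of a renormalized map near its critical value is determined by the scalings of about $\log_2\log\mu$ earlier generations. This shape in turn affects the next scaling. It turns out that for suitable $\mu$ the result is a delayed negative feedback, strong enough to sustain oscillations.

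As in \cite{Ep,MO2}, we work with inverse branches in a compact class of Pick (Herglotz) functions and apply the Schauder--Tychonoff theorem. The new ingredients are the reduction of the renormalization equations to a delay equation, with exponentially small errors, and an explicit oscillating solution of that equation.

\section{Statement of Results}

\subsection{Maps with an asymmetric quadratic critical point}
For $\mu>0$ let $Q_\mu(x)=x^2$ for $x\ge0$ and $Q_\mu(x)=\mu x^2$ for $x\le0$. Let $\cU_\mu$ be the set of maps
$$f=F\circ Q_\mu\colon[-\lambda,1]\to[-\lambda,1],$$
where $\lambda>0$, $\mu\lambda^2<1$, and $F\colon[0,1]\to[-\lambda,1]$ is an orientation reversing real analytic diffeomorphism. Thus $f(0)=1$, $f(1)=-\lambda$ and $f''(0^-)/f''(0^+)=\mu$.

For an open interval $I$ write $\C_I=\C\setminus(\R\setminus I)$. Let $\cP(I)$ be the class of {\em Pick functions} on $I$. These are the holomorphic maps $\C_I\to\C$ which are real on $I$ and map the open upper half-plane into itself. We say that $f$ is in the {\em Epstein class} if $-F^{-1}$ extends to an element of $\cP(I)$ for some $I\supset[-\lambda,1]$. Such a map has negative Schwarzian derivative away from $0$.

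\subsection{The doubling operator}
Write $c_j=f^j(0)$. We call $f\in\cU_\mu$ {\em renormalizable} if
\begin{equation}\label{eq:ren}
c_2<0<c_4<c_3<c_5 .
\end{equation}
Then $f$ interchanges the disjoint intervals $[c_2,c_4]$ and $[c_3,1]$, and
$$\cR f(x)=c_2^{-1}f^2(c_2x)$$
belongs to $\cU_{1/\mu}$. A {\em Feigenbaum map} is a map for which $\cR^nf$ is defined for all $n$. Its {\em attractor} is the closure of the critical orbit. Its {\em scaling ratios} are
$$\rho_n(f)=c_{4^{n+1}}/c_{4^n}=(\cR^{2n}f)^4(0),\qquad n\ge0 .$$
The scenario of \cite{ACT,MO1} can be stated as follows. For $\mu=1$ it is Sullivan's theorem.

\begin{conj}
For each $\mu>0$ there is $f_\mu\in\cU_\mu$ with $\cR^2f_\mu=f_\mu$ such that $\cR^{2n}f\to f_\mu$ for every Feigenbaum map $f\in\cU_\mu$. In particular, $\rho_n(f)$ converges to a limit which depends only on $\mu$.
\end{conj}

\subsection{Statement of the Main Theorem}
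For an integer $k\ge5$ define the interval
$$\Delta_k=\Big\{\mu\ :\ \log_2\mu=k\,2^k\Big(k+\frac52+\frac{u}{k-4}\Big)\mbox{ for some }u\in\Big[\frac1{400},\frac1{200}\Big]\Big\}.$$

\begin{mtheorem}
For each odd integer $d\ge1$ there exists $k_0(d)$ with the following property. Assume that $k\ge k_0(d)$, that $M=(k-4)/d$ is an integer and that $\mu\in\Delta_k$. Then there exists a Feigenbaum map $f\in\cU_\mu$ in the Epstein class such that
\begin{enumerate}
\item $f$ is a periodic point of $\cR$ of minimal period $4M$;
\item $\rho_{2M}(f)\ge2^{M/8}\rho_M(f)$.
\end{enumerate}
\end{mtheorem}

\subsection{Applications to scaling and rigidity}

\begin{coro}\label{cor:main}
Let $k\ge k_0(1)$ and $\mu\in\Delta_k$. Then the Period Two Conjecture fails for $\mu$. More precisely:
\begin{enumerate}
\item there is a Feigenbaum map in $\cU_\mu$ whose scaling ratios do not converge;
\item there are two Feigenbaum maps in $\cU_\mu$ such that no conjugacy between their attractors which fixes the critical point is differentiable there.
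\end{enumerate}
All these maps can be taken in the Epstein class.
\end{coro}

\begin{proof}
Take $f$ from the Main Theorem with $d=1$. The sequence $\rho_n(f)$ has period $2M$ and is not constant, which gives (1). Let $\tilde f=\cR^{2M}f$, so that $\rho_n(\tilde f)=\rho_{n+M}(f)$. A conjugacy $h$ with $h(0)=0$ satisfies
$$\frac{h(c_{4^n})}{c_{4^n}}=\prod_{i=0}^{n-1}\frac{\rho_{i+M}(f)}{\rho_i(f)} .$$
The right hand side has period $2M$ in $n$, and it is not constant because $\rho_{2M}(f)\neq\rho_M(f)$. Since $c_{4^n}\to0$, this gives (2). The proof of the Main Theorem shows that all the maps $\cR^{2n}f$ are in the Epstein class.
\end{proof}

\begin{coro}
For each $J\ge1$ there is an interval of parameters $\mu$ for which $\cR$ has at least $J$ periodic orbits meeting $\cU_\mu$, with pairwise different periods.
\end{coro}

\begin{proof}
Take $k$ large with $k-4$ divisible by $3^J$, and apply the Main Theorem with $d=3,3^2,\dots,3^J$.
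\end{proof}

\subsection{What is not proved}
Our values of $\mu$ are very large, and we do not estimate $k_0$. We make no claim when neither $\mu$ nor $1/\mu$ lies in one of the intervals $\Delta_k$. In particular, our result is compatible with the numerical observations of period two behaviour for moderate $\mu$. Nor do we determine the limiting behaviour of the renormalizations of the particular family displayed in the introduction.

\section{Organisation of the paper and outline of the argument}

Write $a_n=f^{4^n}(0)$ and $-b_n=f^{2\cdot4^n}(0)$. On $[-b_n,a_n]$ the return map $f^{4^n}$ has the form
$$x\mapsto W_n^{-1}\big(1-Q_\mu(x)/a_n^2\big),$$
with $W_n$ increasing. We treat the numbers $a_n,b_n$ and the functions $W_n$ as unknowns. In Section~\ref{sec:chains} we show that
$$\mbox{a recursion for }W_n\ +\ \mbox{two closing conditions for each }n\ \implies\ \mbox{an orbit of }\cR .$$

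For large $\mu$ the recursion is close to taking a square root. Hence $W_n$ behaves like a power $x^{2^{-j}}$ between $b_{n-j}$ and $b_{n-j-1}$. The closing conditions involve the exponent at $x=a_n$. We arrange that $a_n$ is near $b_{n-k}$, so that this exponent switches between $2^{1-k}$ and $2^{-k}$ according to the sign of $Z_n=\log(a_n/b_{n-k})$. In Section~\ref{sec:asymp} we make this precise. Up to errors $O(k^22^{-k})$, the closing conditions become a delay equation for the logarithms of the scaling ratios.

In Section~\ref{sec:delay} we solve this equation explicitly when the switch follows a square wave of period $2M$, and we check that the resulting $Z_n$ reproduce that square wave. In Section~\ref{sec:proof} a fixed point argument turns this approximate solution into an exact one. Only estimates on the size of the errors are needed, and none on their derivatives.

\medskip
{\bf Notation.} Throughout, $k$ is large and
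$$L=\log2,\qquad\eta=2^{-k},\qquad\eps=k^2\eta .$$
The constants in $O(\cdot)$ are absolute, and $X\simeq Y$ means $X=Y(1+O(\eta))$. For an $N$-periodic sequence $x=(x_n)$ we write $\bar x$ for its mean, $\hat x=x-\bar x$ and $\nabla x_n=x_n-x_{n-1}$. The norm $\|x\|_1$ is the sum of $|x_n|$ over one period.

\section{Chains of inverse branches}\label{sec:chains}

\subsection{Pick functions}
We use the following classical facts, see \cite{Do}.

\begin{fact}\label{fact}
\begin{enumerate}
\item If $\varphi\in\cP(I)$, $\psi\in\cP(I')$ and $\varphi(I)\subset I'$, then $\psi\circ\varphi\in\cP(I)$.
\item If $\varphi\in\cP((p,q))$, then $\varphi'>0$ on $(p,q)$, and for $p<x<y<q$,
\begin{equation}\label{eq:koebe}
\Big(\frac{x-p}{y-p}\Big)^2\le\frac{\varphi'(y)}{\varphi'(x)}\le\Big(\frac{q-x}{q-y}\Big)^2 .
\end{equation}
\item The set $\cP_0=\{\varphi\in\cP((-1,1)):\varphi(0)=0,\ \varphi'(0)=1\}$ is convex, and it is compact for locally uniform convergence on $\C_{(-1,1)}$.
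\end{enumerate}
\end{fact}

Here (2) is immediate from the representation $\varphi'(x)=C+\int(s-x)^{-2}d\nu(s)$, where $C\ge0$ and $\nu$ is a positive measure on $\R\setminus(p,q)$.

\subsection{Parameters and chains}

\begin{definition}
Two $N$-periodic real sequences $(E_n),(A_n)$, $n\in\Z$, are {\em admissible} if
\begin{equation}\label{eq:adm}
\Theta:=2^{1-k}\bar E\in[kL+1,\,k],\qquad|E_n-\bar E|\le k,\qquad|A_n-k\bar E|\le k .
\end{equation}
We then put $a_0=1$, $a_{n+1}=a_ne^{-E_n}$, $b_n=a_ne^{-A_n}$ and $I_n=(-2b_n,2a_n)$. A {\em chain} is a sequence $W_n\in\cP(I_n)$ with
$$W_n(-b_n)=0,\qquad W_n(a_n)=1,\qquad W_{n+N}(a_{n+N}x)=W_n(a_nx).$$
\end{definition}

Note that
\begin{equation}\label{eq:D}
D_n:=\log(b_{n-1}/b_n)=E_{n-1}+\nabla A_n\ge\bar E-3k .
\end{equation}
Since $\bar E\ge k2^{k-2}$, for large $k$ each of the ratios $a_{n+1}/a_n$, $b_{n+1}/b_n$ and $b_{n-1}/a_{n+1}$ is at most $\eta^4$.

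Given a chain, define
$$\theta_n=W_n(a_{n+1}),\qquad\beta_n=a_nW_n'(a_n),\qquad\Psi_n(w)=1-W_n\big(a_n\sqrt{1-w}\,\big).$$
Then $\Psi_n\in\cP((-3,1))$, $\Psi_n(0)=0$ and $\Psi_n'(0)=\beta_n/2$. By \eqref{eq:koebe},
\begin{equation}\label{eq:Psi}
\Psi_n'(w)=\tfrac12\beta_n\,e^{O(|w|)}\qquad\mbox{for }|w|\le1/2 .
\end{equation}
Since $\Psi_n(1/2)<1$, this also gives $\beta_n=O(1)$.

Next let $t_n=\min(1,\eta/\theta_n)$ and
$$V_n=t_n^{-1}\,\Psi_n(t_nW_n),\qquad\tau_n=V_n(a_{n+1}),\qquad\omega_n=V_n/\tau_n .$$
The cut-off $t_n$ is there only to make the construction work for every chain. We will see that $t_n=1$ for the chains we need. Finally put
\begin{equation}\label{eq:step}
\pi_n=V_n\Big(-b_n\sqrt{\omega_n(-b_{n+1})}\Big),\qquad
W_{n+1}^+(x)=1-\frac1{\pi_n}V_n\Big(-b_n\sqrt{\omega_n(x)}\Big).
\end{equation}

\begin{lemma}\label{lem:step}
Let $K_n=(-\frac32b_n,2a_{n+1})$. For every chain, $V_n\in\cP(K_n)$, and on $K_n$ we have
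\begin{equation}\label{eq:V}
V_n'\simeq\tfrac12\beta_nW_n',\qquad V_n\simeq\tfrac12\beta_nW_n .
\end{equation}
Moreover, $0<\pi_n<V_n(0)<\tau_n$ and $W_{n+1}^+\in\cP((-b_n,2a_{n+1}))$, and $(W_n^+)$ is again a chain.
\end{lemma}

\begin{proof}
By \eqref{eq:koebe}, the values of $W_n'$ on $(-\frac32b_n,-b_n]$ are at most $16$ times its minimum on $[-b_n,0]$. So $|W_n|\le8W_n(0)\le8\theta_n$ on the first interval. Similarly, the values of $W_n'$ on $[a_{n+1},2a_{n+1})$ are at most $1.1$ times its minimum on $[-b_n,a_{n+1}]$. So $W_n\le2.1\,\theta_n$ on $K_n$. Hence $|t_nW_n|\le8\eta$ on $K_n$. Therefore $V_n\in\cP(K_n)$, and \eqref{eq:V} follows from \eqref{eq:Psi}.

It follows that $0<\omega_n<9/4$ on $(-b_n,2a_{n+1})$. So $-b_n\sqrt{\omega_n}$ maps this interval into $(-\frac32b_n,0)$, and it maps the upper half-plane into the lower one. Since $0<\omega_n(-b_{n+1})<1$, we have $0<\pi_n<V_n(0)<\tau_n$. Hence $W_{n+1}^+$ is a Pick function on $(-b_n,2a_{n+1})\supset I_{n+1}$. The normalisation and periodicity are clear from \eqref{eq:step}.
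\end{proof}

We call a chain {\em consistent} if $W_n^+=W_n$ for all $n$. Put $h_n=\sqrt{b_{n-1}b_n}$. For a consistent chain, $W_n\in\cP((-b_{n-1},2a_n))$ by Lemma~\ref{lem:step}. So \eqref{eq:koebe} gives
\begin{equation}\label{eq:lin}
W_n'(x)\simeq W_n'(0),\qquad W_n(x)\simeq W_n'(0)(x+b_n)\qquad\mbox{for }-b_n\le x\le h_n .
\end{equation}

\subsection{From chains to periodic points}
Fix $\mu>1$ and let $m=\log\mu$. For any chain define the $N$-periodic sequences
$$\sS_n=\log\tau_n+2A_n-m,\qquad\sP_n=\log\pi_n+2E_n .$$
The {\em closing conditions} are $\sS_n=\sP_n=0$, that is,
\begin{equation}\label{eq:closing}
\tau_n=\mu b_n^2/a_n^2,\qquad\pi_n=a_{n+1}^2/a_n^2 .
\end{equation}

\begin{prop}\label{prop:real}
Assume that a consistent chain satisfies $\theta_n\le\eta$ and \eqref{eq:closing} for all $n$. Define
$$f_n(x)=W_n^{-1}\big(1-Q_\mu(x)/a_n^2\big),\qquad x\in[-b_n,a_n].$$
Then $f=f_0$ is a Feigenbaum map in $\cU_\mu$, and $\cR^{2n}f(x)=f_n(a_nx)/a_n$ for all $n\ge0$. These maps are in the Epstein class. In particular $\cR^{2N}f=f$ and $\rho_n(f)=e^{-E_n}$.
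\end{prop}

\begin{proof}
We have $t_n=1$, so $V_n=\Psi_n\circ W_n$. Also $\mu b_n^2/a_n^2=\tau_n=O(\eta)$. Hence $f_n$ is well defined and, after rescaling by $a_n$, it is a map of the Epstein class in $\cU_\mu$. It satisfies $f_n(0)=a_n$ and $f_n(a_n)=-b_n$.

{\em First renormalization.} Let $x\in[-b_n,a_{n+1}]$. By \eqref{eq:closing} and $\pi_n<\tau_n$ we have $Q_\mu(x)/a_n^2\le\tau_n$. So there is a unique $y\in[-b_n,a_{n+1}]$ with $V_n(y)=Q_\mu(x)/a_n^2$. The point $y'=a_n\sqrt{1-W_n(y)}$ satisfies $1-W_n(y')=V_n(y)$. Hence $f_n(x)=y'$ and $f_n(y')=y$. Thus
$$g_n:=f_n^2=V_n^{-1}\big(Q_\mu/a_n^2\big)\qquad\mbox{on }[-b_n,a_{n+1}].$$
In particular $f_n^4(0)=g_n(-b_n)=a_{n+1}$. Moreover $f_n^3(0)=a_n\sqrt{1-\theta_n}>a_{n+1}$, and $f_n^3(0)<f_n^5(0)$ because $\pi_n<\tau_n$. So the inequalities \eqref{eq:ren} hold for $f_n$.

{\em Second renormalization.} Let $x\in[-b_{n+1},a_{n+1}]$, and put $y=f_{n+1}(x)$ and $y'=-b_n\sqrt{\omega_n(y)}$. By consistency and \eqref{eq:closing},
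$$V_n(y')=\pi_n\big(1-W_{n+1}(y)\big)=Q_\mu(x)/a_n^2,\qquad Q_\mu(y')/a_n^2=\tau_n\omega_n(y)=V_n(y).$$
Hence $g_n(x)=y'$ and $g_n(y')=y$, so $f_{n+1}=g_n^2$ on $[-b_{n+1},a_{n+1}]$.

It remains to check the inequalities \eqref{eq:ren}, reversed, for $g_n$. We have $g_n^2(0)=a_{n+1}$ and $g_n^4(0)=-b_{n+1}$. The inequality $g_n^5(0)<g_n^3(0)$ is equivalent to $\mu b_{n+1}^2<a_{n+1}^2$, which holds since $\tau_{n+1}<1$. Finally, $g_n^3(0)<0$, and by \eqref{eq:V} and \eqref{eq:lin},
$$Q_\mu(g_n^3(0))/a_n^2=V_n(-b_{n+1})\simeq V_n(0)>\pi_n,$$
whereas $Q_\mu(-b_{n+1})/a_n^2=\tau_{n+1}\pi_n=O(\eta)\pi_n$. So $g_n^3(0)<g_n^4(0)$.
\end{proof}

\section{The asymptotic form of the closing conditions}\label{sec:asymp}

Define
$$\gamma(Z)=\frac12\Big(1+\frac1{\sqrt{1+e^Z}}\Big),\qquad\chi(Z)=-\log_2\gamma(Z).$$
The function $\chi$ increases from $0$ to $1$, and
\begin{equation}\label{eq:tails}
\chi(Z)=O(e^{Z}),\qquad1-\chi(Z)=O(e^{-Z/2}).
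\end{equation}
For admissible parameters put
\begin{equation}\label{eq:Z}
Z_n=\log\frac{a_n}{b_{n-k}}=A_{n-k}-\sum_{j=1}^kE_{n-j},\qquad\chi_n=\chi(Z_n).
\end{equation}
By \eqref{eq:adm} we have $|Z_n|\le k(k+1)$. It is convenient to replace $\sP_n$ by
$$\sT_n=\sP_n-\tfrac12\sP_{n-1}.$$
By periodicity, $\sT\equiv0$ if and only if $\sP\equiv0$.

\begin{prop}\label{prop:asymp}
Every consistent chain satisfies $\theta_n<\eta$ and
\begin{align}
\log\beta_n&=(1-k)L-L\chi_n+O(\eps),\label{eq:beta}\\
\sS_n&=2A_n-L\chi_n-kL-\Theta-m+O(\eps),\label{eq:S}\\
\sT_n&=2\nabla E_n-\nabla A_n-L\chi_n+\tfrac12L\chi_{n-1}+\tfrac12\big(\Theta-(k+2)L\big)+O(\eps).\label{eq:T}
\end{align}
\end{prop}

\begin{proof}
For $0<x\le a_n$ define the local exponent $s_n(x)=xW_n'(x)/W_n(x)$. Note that $\beta_n=s_n(a_n)$.

{\em Step 1: the recursion is almost a square root.} Let $x\in[-b_{n+1},a_{n+1}]$. Differentiating \eqref{eq:step} gives
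$$W_{n+1}'(x)=\frac{b_n}{\pi_n}\,V_n'\Big(-b_n\sqrt{\omega_n(x)}\Big)\,\frac{V_n'(x)}{2\sqrt{\tau_nV_n(x)}} .$$
The point $-b_n\sqrt{\omega_n(x)}$ lies in $[-b_n,0]$. There $V_n'\simeq V_n'(0)$, by \eqref{eq:V} and \eqref{eq:lin}. Using \eqref{eq:V} once more and integrating from $-b_{n+1}$, we obtain a constant $C_n>0$ such that on $[-b_{n+1},a_{n+1}]$,
\begin{equation}\label{eq:sqrt}
W_{n+1}'\simeq C_n\big(\sqrt{W_n}\big)',\qquad W_{n+1}\simeq C_n\Big(\sqrt{W_n}-\sqrt{W_n(-b_{n+1})}\Big).
\end{equation}
For $x\ge h_n$, \eqref{eq:lin} gives $W_n(-b_{n+1})/W_n(x)\le W_n(0)/W_n(h_n)=O(\eta^2)$. Hence $W_{n+1}\simeq C_n\sqrt{W_n}$ on $[h_n,a_{n+1}]$. Taking $x=a_{n+1}$ shows that $C_n\simeq\theta_n^{-1/2}$. Moreover,
\begin{equation}\label{eq:half}
s_{n+1}(x)\simeq\tfrac12s_n(x)\qquad\mbox{for }h_n\le x\le a_{n+1}.
\end{equation}

{\em Step 2: the transition at $b_n$.} Let $-b_{n+1}\le x\le h_n$. By \eqref{eq:lin} and \eqref{eq:sqrt}, followed by integration,
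$$W_{n+1}'(x)\simeq\frac{C_n\sqrt{W_n'(0)}}{2\sqrt{x+b_n}},\qquad
W_{n+1}(x)\simeq C_n\sqrt{W_n'(0)}\;\frac{x+b_{n+1}}{\sqrt{x+b_n}+\sqrt{b_n}} .$$
On $\Omega_n:=[h_{n+1},h_n]$ we have $x+b_{n+1}\simeq x$, and therefore
\begin{equation}\label{eq:trans}
s_{n+1}(x)\simeq\gamma\big(\log(x/b_n)\big)\qquad\mbox{for }x\in\Omega_n .
\end{equation}
Taking $x=0$ instead, and using $W_n(0)\simeq b_nW_n'(0)$, we get
\begin{equation}\label{eq:W0}
W_{n+1}(0)\simeq\frac{b_{n+1}}{2b_n}\sqrt{\frac{W_n(0)}{\theta_n}} .
\end{equation}

{\em Step 3: the values of $\beta_n$ and $\theta_n$.} Apply \eqref{eq:trans} once and then \eqref{eq:half} $j-1$ times. This gives, for $1\le j\le k$ and $x\in\Omega_{n-j}$ with $x\le a_n$,
\begin{equation}\label{eq:profile}
s_n(x)=2^{1-j}\,\gamma\big(\log(x/b_{n-j})\big)\big(1+O(k\eta)\big).
\end{equation}
In the coordinate $\log x$, the interval $\Omega_i$ extends at least $(\bar E-3k)/2$ on each side of $b_i$, by \eqref{eq:D}. Since $Z_n=O(k^2)$, we have $a_n\in\Omega_{n-k}$ and $a_{n+1}\in\Omega_{n-k+1}$. Taking $x=a_n$ and $j=k$ in \eqref{eq:profile} proves \eqref{eq:beta}.

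Next we use $-\log\theta_n=\int_{a_{n+1}}^{a_n}s_n(x)\,dx/x$. Split this integral at $h_{n-k+1}$. Apply \eqref{eq:profile} with $j=k-1$ on the left part and with $j=k$ on the right part. Since
$$\int_{Z_{n+1}}^{\infty}\big(2\gamma(Z)-1\big)\,dZ=O(k^2),\qquad\int_{-\infty}^{Z_n}\big(1-\gamma(Z)\big)\,dZ=O(k^2),$$
we obtain
\begin{equation}\label{eq:theta}
-\log\theta_n=2^{1-k}\big(E_n+O(k^2)\big)\big(1+O(k\eta)\big)=\Theta+O(\eps).
\end{equation}
As $\Theta\ge kL+1$, it follows that $\theta_n<\eta$.

{\em Step 4: the closing conditions.} By \eqref{eq:V} we have $\tau_n\simeq\frac12\beta_n\theta_n$. So \eqref{eq:S} follows from \eqref{eq:beta} and \eqref{eq:theta}.

By Step 1 and \eqref{eq:V}, $\sqrt{\omega_n(-b_{n+1})}=O(\eta)$. Hence \eqref{eq:V} and \eqref{eq:lin} give $\pi_n\simeq\frac12\beta_nW_n(0)$. Writing $w_n=\log W_n(0)$, we get
$$\sP_n=w_n+2E_n-kL-L\chi_n+O(\eps).$$
By \eqref{eq:W0} and \eqref{eq:theta},
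$$w_n-\tfrac12w_{n-1}=-D_n-L+\tfrac12\Theta+O(\eps).$$
Combining these two equations with $D_n=E_{n-1}+\nabla A_n$ gives \eqref{eq:T}.
\end{proof}

\section{An oscillating solution of the delay equation}\label{sec:delay}

From now on $k-4=dM$ with $d$ odd, and $N=2M$. Thus
\begin{equation}\label{eq:cong}
k\equiv M+4\pmod N .
\end{equation}
We write the parameters in the form
\begin{equation}\label{eq:coord}
E_n=\bar E+e_n,\qquad A_n=k\bar E+\zeta+\alpha_n,\qquad\bar e=\bar\alpha=0 .
\end{equation}
Since $e$ has sum zero over a period, \eqref{eq:Z} and \eqref{eq:cong} give
\begin{equation}\label{eq:Z2}
Z_n=\zeta+\alpha_{n-M-4}-\sum_{j=1}^{M+4}e_{n-j}.
\end{equation}

\subsection{The response to a given switching pattern}
If $y$ is $N$-periodic with mean zero, let $\nabla^{-1}y$ be the periodic solution of $\nabla x=y$ with mean zero. The oscillation of $x$ is at most half its total variation over a period, so $\|\nabla^{-1}y\|_\infty\le\frac12\|y\|_1$. For an $N$-periodic sequence $x$ define
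$$\mathcal Ax=\frac L2\,\hat x,\qquad\mathcal Ex=\frac L4\,\nabla^{-1}\big(3\hat x_n-2\hat x_{n-1}\big).$$
If we ignore the error terms, the mean zero parts of \eqref{eq:S} and \eqref{eq:T} vanish exactly when $\alpha=\mathcal A\chi$ and $e=\mathcal E\chi$. Here $\chi$ stands for the sequence $(\chi_n)$. Since $\|\hat x\|_1\le2\|x\|_1$ and $5L/4<1$, we have
\begin{equation}\label{eq:norms}
\|\mathcal Ax\|_\infty\le\|x\|_1,\qquad\|\mathcal Ex\|_\infty\le\|x\|_1 .
\end{equation}

Let $\chi^*$ be the square wave with $\chi_n^*=1$ for $1\le n\le M$ and $\chi^*_n=0$ for $M<n\le2M$. Put $\alpha^*=\mathcal A\chi^*$ and $e^*=\mathcal E\chi^*$. Let $Z^*$ be given by \eqref{eq:Z2} with $(\zeta,e,\alpha)=(0,e^*,\alpha^*)$. We call a sequence {\em antiperiodic} if $x_{n+M}=-x_n$ for all $n$.

\begin{lemma}\label{lem:wave}
The sequences $\alpha^*$, $e^*$ and $Z^*$ are antiperiodic, and for $1\le n\le M$,
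$$\alpha_n^*=\frac L4,\qquad e_n^*=\frac L8\Big(n+2-\frac M2\Big),\qquad Z_n^*=\frac L8\Big(n(M+1-n)-\frac M2\Big)+O(1).$$
\end{lemma}

\begin{proof}
The sequence $\hat\chi^*$ is antiperiodic and equal to $1/2$ on $\{1,\dots,M\}$. This gives the formula for $\alpha^*$. It also gives $\nabla e_1^*=5L/8$ and $\nabla e_n^*=L/8$ for $2\le n\le M$. The antiperiodic extension of the stated formula for $e^*$ has these differences, and it has mean zero.

Let $Y$ be the antiperiodic sequence with
\begin{equation}\label{eq:Y}
Y_n=\tfrac12n(n+3-M)-\tfrac34M-2\qquad\mbox{for }1\le n\le M+1 .
\end{equation}
This is well defined, because the formula gives $Y_1=-\frac54M$ and $Y_{M+1}=\frac54M$. One checks that $e_n^*=\frac L8(Y_{n+1}-Y_n)$. So the sum in \eqref{eq:Z2} telescopes, and
$$Z_n^*=-\alpha_{n-4}^*-\frac L8\,(Y_n+Y_{n-4}).$$
For $-3\le n\le0$ we have $Y_n=-Y_{n+M}=-\frac12nM-\frac34M+O(1)$. Thus \eqref{eq:Y} also holds for these $n$, up to $O(1)$. Hence for $1\le n\le M$,
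\begin{align*}
-(Y_n+Y_{n-4})&=\tfrac12n(M-3-n)+\tfrac12(n-4)(M+1-n)+\tfrac32M+O(1)\\
&=n(M+1-n)-\tfrac12M+O(1).\qedhere
\end{align*}
\end{proof}

\subsection{The pattern reproduces itself}
Lemma~\ref{lem:wave} shows that $Z_n^*$ is large and positive where $\chi_n^*=1$, and large and negative where $\chi_n^*=0$. This is the reason for the shift by $4$ in \eqref{eq:cong}. The next lemma shows that the pattern is robust. It also shows that the parameter $\zeta$ can be used to move two of the switches, which will allow $\mu$ to vary in an interval.

\begin{lemma}\label{lem:signs}
Let $M$ be large. Assume that
\begin{equation}\label{eq:box}
0\le\zeta\le LM/8,\qquad\|e-e^*\|_\infty\le1/50,\qquad\|\alpha-\alpha^*\|_\infty\le1/50 .
\end{equation}
Then the following hold.
\begin{enumerate}
\item $Z_n\ge M/50$ for $1\le n\le M$, and $Z_n\le-M/50$ for $M+2\le n\le2M-1$.
\item If $\zeta=0$, then $Z_{M+1},Z_{2M}\le-M/50$.
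\item If $\zeta=LM/8$, then $Z_{M+1},Z_{2M}\ge M/50$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Z2} we have $|Z_n-\zeta-Z_n^*|\le(M+5)/50$. By Lemma~\ref{lem:wave}, up to $O(1)$,
$$Z_n^*\ge\frac{LM}{16}\ \ (1\le n\le M),\qquad Z^*_{M+1}=Z^*_{2M}=-\frac{LM}{16},\qquad Z_n^*\le-\frac{3LM}{16}\ \ (M+2\le n\le2M-1).$$
Since $L/16>2/50$, all the assertions follow.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Fix $d$. In this section $o(1)$ denotes a quantity which tends to $0$ as $k\to\infty$, uniformly in all other variables. Let $\mu\in\Delta_k$ correspond to $u$, and put
$$E^*=\frac m{2k},\qquad\sigma=\frac{2u}d\in\Big[\frac1{200d},\frac1{100}\Big].$$
The definition of $\Delta_k$ then reads
\begin{equation}\label{eq:Estar}
2^{1-k}E^*=\Big(k+2+\frac{M+\sigma}N\Big)L .
\end{equation}

\subsection{A self-map of a compact convex set}
Let $\mathcal K$ be the set of $(\bar E,\zeta,e,\alpha)$ such that $E^*\le\bar E\le E^*+1$, the sequences $e,\alpha$ are $N$-periodic with mean zero, and \eqref{eq:box} holds. It is a product of four compact convex subsets of Euclidean spaces. By \eqref{eq:Estar} and Lemma~\ref{lem:wave}, each point of $\mathcal K$ gives admissible parameters through \eqref{eq:coord}, provided $k$ is large.

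For given parameters, chains correspond bijectively to points of $\cP_0^N$. Indeed, identify $I_n$ with $(-1,1)$ by an increasing affine map. An element of $\cP_0$ then has a unique post-composition with an increasing affine map which takes the values $0$ and $1$ at $-b_n$ and $a_n$.

Define a map $\Phi$ from $\mathcal K\times\cP_0^N$ to itself as follows. The chain $(W_n)$ is replaced by $(W_n^+)$, regarded as a point of $\cP_0^N$ using the given parameters. The four parameters are replaced by the nearest points, in the respective factors of $\mathcal K$, to
$$\bar E'=\bar E-\frac{\bar\sS}{2k},\qquad\zeta'=\zeta+\bar\sT,\qquad e'=e-\tfrac12\nabla^{-1}\big(\hat\sT+\tfrac12\nabla\sS\big),\qquad\alpha'=\alpha-\tfrac12\hat\sS .$$
By Lemma~\ref{lem:step}, $\Phi$ is well defined. It is continuous, since it is built from compositions and evaluations of holomorphic functions inside their domains, the continuous cut-offs $t_n$, and projections onto convex sets. By Fact~\ref{fact}(3) and the Schauder--Tychonoff theorem, $\Phi$ has a fixed point.

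\subsection{The closing conditions hold at a fixed point}
At a fixed point the chain is consistent, so Proposition~\ref{prop:asymp} applies. We show that none of the four projections is active.

{\em The variable $\zeta$.} By Lemma~\ref{lem:signs}(1) and \eqref{eq:tails},
\begin{equation}\label{eq:sum}
\sum_{n=1}^N\chi_n=M+\chi_{M+1}+\chi_{2M}+o(1),\qquad\|\chi-\chi^*\|_1=\chi_{M+1}+\chi_{2M}+o(1).
\end{equation}
Take the mean of \eqref{eq:T}. Using \eqref{eq:Estar}, $\Theta=2^{1-k}E^*+O(\eta)$ and $N\eps=o(1)$, we get
$$\bar\sT=\tfrac12\big(\Theta-(k+2)L-L\bar\chi\big)+O(\eps)=\frac L{2N}\big(\sigma-\chi_{M+1}-\chi_{2M}+o(1)\big).$$
Suppose that $\bar\sT>0$. Since $\zeta$ is the projection of $\zeta+\bar\sT$, we must have $\zeta=LM/8$. But then $\chi_{M+1}+\chi_{2M}=2+o(1)$ by Lemma~\ref{lem:signs}(3), and so $\bar\sT<0$, a contradiction. If $\bar\sT<0$, then $\zeta=0$. Now Lemma~\ref{lem:signs}(2) gives $\chi_{M+1}+\chi_{2M}=o(1)$, so $\bar\sT>0$, again a contradiction. Hence $\bar\sT=0$, and by \eqref{eq:sum},
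\begin{equation}\label{eq:close}
\|\chi-\chi^*\|_1=\sigma+o(1)\le1/100+o(1).
\end{equation}

{\em The variables $\alpha$ and $e$.} By \eqref{eq:S} and \eqref{eq:T},
$$\hat\sS_n=2\alpha_n-L\hat\chi_n+O(\eps),\qquad\hat\sT_n+\tfrac12\nabla\sS_n=2\nabla e_n-\tfrac32L\hat\chi_n+L\hat\chi_{n-1}+O(\eps).$$
Therefore $\alpha'=\mathcal A\chi+O(\eps)$ and $e'=\mathcal E\chi+O(N\eps)$. By \eqref{eq:norms} and \eqref{eq:close}, both $\|\alpha'-\alpha^*\|_\infty$ and $\|e'-e^*\|_\infty$ are less than $1/50$. So $\alpha'$ and $e'$ already lie in their factors of $\mathcal K$, and hence $\alpha'=\alpha$ and $e'=e$. The first equality gives $\hat\sS=0$. The second then gives $\hat\sT=0$.

{\em The variable $\bar E$.} By \eqref{eq:S},
$$\bar E'=E^*+\frac{kL+\Theta+L\bar\chi-2\zeta}{2k}+o(1)=E^*+L-\frac\zeta k+o(1).$$
Since $0\le\zeta/k\le L/8$, this lies in $(E^*,E^*+1)$. Hence $\bar E'=\bar E$ and $\bar\sS=0$.

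Thus $\sS\equiv0$ and $\sT\equiv0$, and so $\sP\equiv0$. Moreover $\theta_n<\eta$ by Proposition~\ref{prop:asymp}. So Proposition~\ref{prop:real} gives a Feigenbaum map $f\in\cU_\mu$ in the Epstein class with $\cR^{4M}f=f$.

\subsection{The period and the scaling ratios}
Write $\cR^{2n}f=F_n\circ Q_\mu$. Then $\beta_n=-(F_n^{-1})'(1)$, so $\beta_n$ is determined by $\cR^{2n}f$. By \eqref{eq:beta} and \eqref{eq:close}, the inequality $\beta_n<2^{1/2-k}$ holds exactly when $n$ is congruent to one of $1,\dots,M$ modulo $2M$. Hence the minimal period of $f$ under $\cR^2$ is $2M$. The odd iterates of $f$ under $\cR$ lie in $\cU_{1/\mu}$, which is disjoint from $\cU_\mu$. So the minimal period of $f$ under $\cR$ is $4M$.

Finally, by \eqref{eq:box} and Lemma~\ref{lem:wave},
$$\log\frac{\rho_{2M}(f)}{\rho_M(f)}=e_M-e_{2M}\ge2e_M^*-\frac2{50}=\frac{L(M+4)}8-\frac1{25}>\frac{LM}8 .$$
This completes the proof of the Main Theorem. \qed

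\end{document}
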